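\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Sc}{S}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\RenV}{\mathrm{RenV}}
\newcommand{\vep}{\varepsilon}
\newcommand{\calO}{\mathcal O}
\newcommand{\calA}{\mathcal A}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\newcommand{\gl}{g_{\mathrm{lbh}}}
\newcommand{\gs}{g_{\mathrm{sbh}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Ricci flow and the Hawking-Page transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

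\begin{abstract}
We determine the behavior of normalized Ricci flow on static, spherically symmetric, asymptotically
Poincar\'e-Einstein metrics with conformal infinity $S^1\times S^{n-2}$, $n\ge4$, whose symmetry spheres
have outwardly nondecreasing area. No smallness or curvature sign is assumed. On $\mathbb R^2\times S^{n-2}$,
either the flow converges to an AdS-Schwarzschild metric, or the horizon collapses in finite time in a
cylindrical Type I singularity. In the second case a single surgery is followed by convergence to thermal
hyperbolic space.

In this class, exactly two ancient solutions issue from the small black hole. One is eternal and converges to the
large black hole; along the other the horizon collapses. Renormalized volume decreases strictly along both, and the
small black hole is its mountain pass. This proves the anti-de Sitter version of the picture found numerically by
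Headrick and Wiseman, about which Bahuaud, Mazzeo and Woolgar asked.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A conformal manifold may be the conformal infinity of several Poincar\'e-Einstein (PE) spaces. The
oldest example is due to Hawking and Page \cite{HP}, who interpreted three fillings of $S^1\times S^2$ as competing
phases of gravity at a fixed temperature. The same example exists in each dimension $n\ge4$, and in the AdS/CFT
correspondence it models confinement and deconfinement \cite{Witten}. The metrics have the form
\begin{equation}\label{ansatz}
g=ds^2+a(s)^2d\theta^2+b(s)^2g_{S^{n-2}},\qquad s\ge0,\quad \theta\in\mathbb R/2\pi\mathbb Z .
\end{equation}
They live either on $M_1=\mathbb R^2\times S^{n-2}$, where $a(0)=0$ and the sphere $\{s=0\}$ is called the
\emph{horizon}, or on $M_2=S^1\times\mathbb R^{n-1}$, where $b(0)=0$. We fix the conformal infinity to be the product
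of the unit sphere with a circle of length $\beta=2\pi\ell$, so that $a/b\to\ell$. The Einstein metrics are then given by
\begin{equation}\label{kottler}
a=\ell\, b',\qquad (b')^2=1+b^2-\mu\, b^{3-n}.
\end{equation}
For $\mu=0$ this is \emph{thermal hyperbolic space} $(M_2,g_h)$. On $M_1$ the horizon radius $\rho=b(0)$ must satisfy
\begin{equation}\label{temp}
\mu=\rho^{n-3}(1+\rho^2),\qquad \ell=\frac{2\rho}{(n-1)\rho^2+n-3}.
\end{equation}
Put $\beta_c=2\pi/\sqrt{(n-1)(n-3)}$. There is no solution for $\beta>\beta_c$ and one for $\beta=\beta_c$. For
$\beta<\beta_c$ there are two, the \emph{small} and \emph{large black holes} $\gs$ and $\gl$.

Headrick and Wiseman \cite{HW} proposed that such phases are joined to one another by Ricci flow. They worked
numerically, with Schwarzschild black holes in a finite cavity. A perturbed small black hole was seen either to grow
into the large one, or to shrink to a singularity and then, after a surgery, to relax to hot flat space. Bahuaud, Mazzeo
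and Woolgar \cite{BMW} took up the question for asymptotically Poincar\'e-Einstein (APE) metrics and the normalized flow
\begin{equation}\label{flow}
\partial_tg=-2E(g),\qquad E(g):=\Rc(g)+(n-1)g,\qquad g(0)=g^0 .
\end{equation}
They proved that the renormalized volume $\RenV$ is nonincreasing when $\Sc\ge-n(n-1)$, and that on the
four-dimensional metrics \eqref{kottler} it is a multiple of the Hawking-Page free energy. They asked what the flow does to data near
$\gs$, and whether $\RenV$ yields an off-shell free energy diagram for the transition.

In this paper we answer both questions by describing the flow globally within the symmetry class. Call a smooth metric
\eqref{ansatz} on $M_1$ or $M_2$ \emph{admissible} if $b'\ge0$, the curvature and each of its covariant derivatives
are bounded, and, as $s\to\infty$, we have $b\to\infty$, $a/b\to\ell$ and
\begin{equation}\label{adm}
\frac{a'}a,\ \frac{b'}b=1+\calO(b^{-1}),\qquad |E|=\calO(b^{\frac32-n}),\qquad \tr E=\calO(b^{-n}).
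\end{equation}
The APE condition of \cite{BMW} is $|E|=\calO(b^{-n})$, so every APE metric \eqref{ansatz} with $b'\ge0$ is admissible.
Convergence of such metrics means smooth convergence of $a$ and $b$ on bounded intervals of $s$. We write $[0,T)$ for the maximal
interval of existence of \eqref{flow}, and $b_0(t)$ for the horizon radius of $g(t)$.

\begin{maintheorem}\label{ThmA}
Let $n\ge4$, $\beta>0$, and let $g^0$ be admissible on $M_1$. Then $g(t)$ remains admissible, and one of the following holds.
\begin{enumerate}
\item[(i)] $T=\infty$, and $g(t)$ converges to a black hole metric \eqref{kottler} with the same conformal infinity.
\item[(ii)] $T<\infty$, $|\Rm|\le C/(T-t)$, and $b_0(t)^2/(T-t)\to2(n-3)$. The metrics $(T-t)^{-1}g(t)$ converge to the
product of flat $\mathbb R^2$ with a round $S^{n-2}$.
\end{enumerate}
In particular, (ii) holds for every $g^0$ when $\beta>\beta_c$.
\end{maintheorem}

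In case (ii) we say that the horizon \emph{collapses}. The flow then continues on $M_2$.

\begin{maintheorem}\label{ThmB}
For every admissible metric on $M_2$, the flow exists for all time and converges exponentially to $g_h$.

Suppose that the horizon of a flow on $M_1$ collapses. For $t$ near $T$, a surgery within distance $C\sqrt{T-t}$ of the
horizon turns $g(t)$ into an admissible metric on $M_2$. This metric has positive scalar curvature wherever it has been
changed, and its renormalized volume is lower by $\calO((T-t)^{n/2})$.
\end{maintheorem}

We say that an ancient solution \emph{issues from} $\gs$ if it is not stationary, is admissible with constants uniform as
$t\to-\infty$ (see \S2), and converges to $\gs$ as $t\to-\infty$.

\begin{maintheorem}\label{ThmC}
Let $n\ge4$ and $\beta<\beta_c$. Up to isometry and time translation, exactly two solutions of \eqref{flow} issue from
$\gs$. One of them, $g^+(t)$, exists for all $t\in\mathbb R$ and converges exponentially to $\gl$ as $t\to\infty$. Along the other,
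$g^-(t)$, the horizon collapses. Both satisfy $\Sc>-n(n-1)$.
\end{maintheorem}

We normalize $\RenV(g_h)=0$, which is automatic when $n$ is even. These results give the free energy diagram.

\begin{maincorollary}\label{CorD}
Let $\beta<\beta_c$. Along $g^+$ the renormalized volume decreases strictly from $\RenV(\gs)$ to $\RenV(\gl)$. Along $g^-$,
continued by surgery, it decreases strictly from $\RenV(\gs)$ to $0$, with one arbitrarily small jump. Moreover,
\[
\RenV(\gs)=\min_{\Gamma}\,\max_{g\in\Gamma}\,\RenV(g),
\]
where $\Gamma$ ranges over continuous paths of uniformly admissible metrics with $\Sc\ge-n(n-1)$ which join $\gl$ to a
metric whose horizon collapses under the flow.
\end{maincorollary}

The earlier work on this picture known to us is either local or not rigorous. The negative mode of the Schwarzschild metric was
found in \cite{GPY}, and that of $\gs$ numerically by Prestidge \cite{Pre}; see \cite{Jou} for stability in a cavity.
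Takahashi \cite{Tak} constructed an ancient flow out of the Euclidean Schwarzschild metric, and Kr\"oncke and Yudowitz
\cite{KY} gave general criteria for dynamical stability and instability of PE metrics. Such results do not say
where an unstable flow goes. Related studies in physics include \cite{DL,RW}. The closest global theorems are those of Bahuaud
and Woolgar \cite{BW}, on rotationally symmetric flows converging to hyperbolic space, and of Di Giovanni \cite{DG}, on flows
converging to Taub-NUT. The combination of first order maximum principles with blow-up arguments is familiar from
these papers and from \cite{AK,App}.

The main difficulty is that a very small horizon need not shrink: the Euclidean Schwarzschild metric is stationary at every
scale. We exclude this behavior by a noncollapsing estimate which is uniform for all time. It comes from Perelman's entropy and
the fact that the conjugate heat flow carries mass away from the horizon at a definite rate. We then prove that
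the cylinder is the only shrinking soliton which can occur at the horizon. If the horizon does not collapse, the variation formula of
\cite{BMW} forces convergence. Finally, a connectedness argument shows that the two flows out of $\gs$ have different fates.

The a priori estimates are in \S2, and the analysis of collapse and surgery is in \S3. In \S4 we use renormalized volume
to finish the proofs of Theorems \ref{ThmA} and \ref{ThmB}. Theorem \ref{ThmC} and Corollary \ref{CorD} are proved in
\S5, and \S6 returns to the thermodynamics.

\section{The evolution of warping functions}

\noindent We set $d=n-1$, $m=n-2$, $N=n-3$, and
\begin{gather*}
A=\log a,\quad B=\log b,\quad U=A-B,\quad W=ab^m,\quad \calR=\tr E=\Sc+n(n-1),\\
\phi=a',\quad \psi=b',\quad p=A',\quad q=B',\quad H=p+mq .
\end{gather*}
On radial functions $\Delta=\partial_s^2+H\partial_s$, and we put $\Box=\partial_t-\Delta$. A symmetric $2$-tensor $h$ which is
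invariant under $O(2)\times O(n-1)$ is diagonal. Its eigenvalues in the radial, circle and sphere directions are denoted
$h_0,h_1,h_2$. For example,
\begin{equation}\label{ricci}
E_0=d-H'-p^2-mq^2,\qquad E_1=d-\Delta A,\qquad E_2=d-\Delta B+Nb^{-2}.
\end{equation}
The equation $E_0=E_1$ says that $\psi/a$ is constant, and $E_2=0$ can then be integrated. Thus the metrics
\eqref{kottler} described above are the only admissible Einstein metrics.

A family of admissible metrics is \emph{bounded}, or uniformly admissible, if there are uniform upper bounds for each
$|\nabla^k\Rm|$ and for $a/(1+b)$, a uniform lower bound for the injectivity radius, and if \eqref{adm} holds with uniform
constants on $\{b\ge R\}$ for some fixed $R$. Such a family is relatively compact among admissible metrics provided the
distance from $\{s=0\}$ to $\{b=R\}$ is bounded for one sufficiently large $R$. If $g_j\to g$ in a bounded family, then
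$a_j/a$ and $b_j/b$ tend to $1$ uniformly with all derivatives, since \eqref{adm} controls the tails. In this section and in
Lemma \ref{criterion}, \emph{constants depend only on a bounded family containing $g^0$, and not on time}.

The flow \eqref{flow} has a unique maximal solution with curvature bounded on compact time intervals \cite{Shi,CZhu}, and
this keeps the form \eqref{ansatz}. Time derivatives are taken at fixed points of the manifold, so that
$\partial_t\,ds=-E_0\,ds$, $\partial_tA=-E_1$ and $\partial_tB=-E_2$. Using $[\partial_t,\partial_s]=E_0\partial_s$ we obtain
\begin{gather}
\Box A=-d,\qquad \Box B=-d-Nb^{-2},\qquad \Box b^2=-2N-2d\,b^2-4\psi^2,\label{ev0}\\
\Box\phi=-2p\phi'-mq^2\phi,\qquad \Box\psi=-2q\psi'-p^2\psi+N(1-\psi^2)b^{-2}\psi,\label{ev1}\\
\Box q=(d-p^2-mq^2+2Nb^{-2})\,q,\qquad (\Box+2d)\calR=2|E|^2.\label{ev2}
\end{gather}
In particular $\calR\ge-Ce^{-2dt}$. We also have $\partial_tE_i=-(PE)_i$, where $P=\nabla^*\nabla-2\mathring{\Rm}$ acts on
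invariant tensors by
\begin{equation}\label{P}
\begin{split}
(Ph)_0&=-\Delta h_0+2(p^2+mq^2)h_0+2p'h_1+2mq'h_2,\\
(Ph)_1&=-\Delta h_1+2p'h_0+2p^2h_1+2mpq\,h_2,\\
(Ph)_2&=-\Delta h_2+2q'h_0+2pq\,h_1+2(mq^2-Nb^{-2})h_2 .
\end{split}
\end{equation}
A curvature bound controls $a''/a$ and $b''/b$, hence also $p$ and $q$ away from $\{s=0\}$. On compact time intervals the
functions below therefore grow at most exponentially in $s$, and the maximum principle applies to them.

\begin{lemma}\label{first}
There are constants $K\ge d$ and $C$ such that
\[
\psi\ge0,\qquad \phi^2\le K+d\,a^2,\qquad \psi^2\le1+Kb^2,\qquad C^{-1}\le\frac{1+a}{1+b}\le C .
\]
On $M_2$ we also have $a\ge C^{-1}$. For $0<\sigma\le1/K$, the function $\chi_\sigma=(1+b^2)^{-\sigma}$ satisfies
\begin{equation}\label{chi}
\Box\chi_\sigma\ge2\sigma\chi_\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The bounds hold initially for suitable constants, and $\psi\ge0$ is preserved by \eqref{ev1}. For $Y=\phi^2-d\,a^2$ and
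$Z=\psi^2-1-Kb^2$ we compute
\begin{align*}
\Box Y+\Big(2p+\frac{\phi'+d\,a}{\phi}\Big)Y'&=-2mq^2\phi^2,\\
\Box Z+\Big(2q+\frac{\psi'+Kb}{\psi}\Big)Z'&=-2p^2\psi^2-2K(K-d)b^2+2N\big(K-(\psi^2-1)q^2\big).
\end{align*}
The sets $\{Y>K\}$ and $\{Z>\vep\}$, $\vep>0$, stay away from $\{s=0\}$. On them the respective drifts are bounded and the
right sides are nonpositive. Hence $Y\le K$ and $Z\le0$.

With $v=1+b^2$ we now have $\psi^2\le Kv$, so \eqref{ev0} gives
\[
\Box\chi_\sigma\ge\sigma\chi_\sigma\,\frac{2N+(2d-4\sigma K)b^2}{v}\ge2\sigma\chi_\sigma,
\qquad \Box\big(\tfrac12\log v\big)\ge-d-\frac{2K}v .
\]
Thus $A-\frac12\log v-C\chi_\sigma$ is a subsolution for large $C$, and $a\le C(1+b)$. In the other direction, put
$J=(1+d\,a^2/K)^{1/2}$. Since $\phi^2\le KJ^2$,
\[
\Box\log(1+J)=-d+\frac dJ-\frac{d\,\phi^2}{KJ^3}\ge-d\ge\Box B,
\]
so $b\le C(1+J)$. Finally, $\Box\big(\frac12\log(b^2+N/d)\big)\le-d=\Box A$, which bounds $a$ from below on $M_2$.
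\end{proof}

Recall Perelman's entropy \cite{Per}, defined for $\tau>0$ and $\int w^2dV=1$ by
\[
\calW(g,w,\tau)=\int\big[\tau(4|\nabla w|^2+\Sc w^2)-w^2\log w^2\big]\,dV-\frac n2\log(4\pi\tau)-n .
\]
After rescaling to \eqref{flow}, his monotonicity formula reads as follows. If $u=w^2=e^{-f}$ solves the conjugate heat
equation $\partial_t(u\,dV)=-\Delta u\,dV$, and $\partial_t\tau=-1-2d\,\tau$, then
\begin{equation}\label{perelman}
\partial_t\calW=2\tau\int\Big|\Rc+\nabla^2f-\frac g{2\tau}\Big|^2u\,dV .
\end{equation}
Also $\calW\le0$ for a conjugate heat kernel, if $\tau=0$ at its base time. These facts hold for complete flows of bounded
geometry; see \cite{CTY}. By themselves they give noncollapsing only on bounded time intervals. Inequality \eqref{chi}
removes this restriction.

\begin{prop}\label{entropy}
We have $\calW(g(t),w,\tau)\ge-C$ for all $t<T$, all $w$ and all $\tau\le1$. Hence, by \cite[\S4]{Per}, the flow is
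uniformly noncollapsed at scales at most $1$.
\end{prop}

\begin{proof}
Let $\nu(t)$ be the smaller of $0$ and the infimum in question at time $t$. By Lemma \ref{first}, for large $R$ we have $a\ge1$ and
$|p|+|q|\le C$ on a unit neighborhood of $\{b\ge R\}$. Small balls of a fixed radius there are uniformly bi-Lipschitz to
Euclidean balls. Since $\Sc\ge-C$, the Sobolev inequality gives $\calW(g(t),w,1)\ge-C$ for $w$ supported in $\{b\ge R\}$.

Fix $\sigma=1/K$ and a large number $L$. For $t\le L$, monotonicity gives $\nu(t)\ge-C(L)$. For $t>L$, take $\tau\le1$ and a
compactly supported $w$, and evolve them backward to $\tau_*$ and $w_*$ at time $t-L$. Then $1\le\tau_*\le C(L)$, so by
\eqref{perelman} and $\Sc\ge-C$,
\[
\calW(g(t),w,\tau)\ge\calW(g(t-L),w_*,1)-C(L).
\]
By \eqref{chi}, $\partial_t\int\chi_\sigma u\,dV\ge2\sigma\int\chi_\sigma u\,dV$, and so
$\int\chi_\sigma w_*^2\,dV\le e^{-2\sigma L}$. We choose $L$ so large that this forces at most half of the mass of $w_*^2$ to lie in
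$\{b\le R+1\}$.

Take functions $\eta_1,\eta_2$ of $b$ with bounded gradients and $\eta_1^2+\eta_2^2=1$, supported in $\{b\le R+1\}$ and
$\{b\ge R\}$ respectively. Put $\alpha_i=\int\eta_i^2w_*^2\,dV$. Expanding the integrand, and using that $x\log x$ is bounded on
$[0,1]$, we find
\[
\calW(g(t-L),w_*,1)\ge\sum_i\alpha_i\,\calW\big(g(t-L),\alpha_i^{-1/2}\eta_iw_*,1\big)-C\ge\alpha_1\nu(t-L)-C .
\]
Therefore $\nu(t)\ge\frac12\nu(t-L)-C$, and iteration bounds $\nu$ from below.
\end{proof}

\begin{lemma}\label{curv}
We have $|\Rm|\le C(1+b^{-2})$. Consequently $|\partial_tb^2|\le C(1+b^2)$ and $a\ge c\min(s,b,1)$.
\end{lemma}

\begin{proof}
The function $\hat b=\min(b,1)$ is uniformly Lipschitz in space, and $q\le C/\hat b$. If the estimate fails, there are
flows from our family and points $(x_j,t_j)$ at which $\hat b^2|\Rm|$ tends to infinity and is at least half of its supremum over
$[0,t_j]$. The $t_j$ stay away from $0$. Rescale so that $|\Rm|(x_j,t_j)=1$.

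On balls of any fixed rescaled radius, the relative oscillation of $\hat b$ tends to zero. Since
$|\partial_tB|\le C(1+|\Rm|)$, the value $\hat b(x_j,t)$ remains comparable to $\hat b(x_j,t_j)$ for a definite amount of rescaled
backward time. On this interval the curvature is bounded, so Proposition \ref{entropy} and \cite{Ham} give a complete limit
flow. The rescaled $q$ and $1/b$ tend to zero, so the limit is a product $\Sigma^2\times\mathbb R^m$. In particular the rescaled
$\partial_tB$ tends to zero. We may thus repeat the argument, and extend the limit to an ancient solution with $|\Rm|\le2$.
It is nonflat and noncollapsed at all scales, so $\Sigma$ is a round sphere \cite[11.3]{Per}. But $\Sigma$ is a pointed limit of
the complete noncompact surfaces $ds^2+a^2d\theta^2$, a contradiction.

The second assertion follows since $\partial_tb^2=-2b^2E_2$. For the third, let $l=c\min(s,b,1)$ with $c$ small. On the
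interval of radius $l$ about $s$ we have $a>0$ and $|a''|\le a/l^2$, so $a$ is comparable to $a(s)$ on its middle half. A
ball of radius $l/2$ centered there has volume at most $Ca(s)l^{n-1}$, and noncollapsing gives $a(s)\ge cl$.
\end{proof}

We turn to infinity. Let $r=s+\text{const}$ be normalized by $r-B\to0$, so that $e^{-r}$ is the special defining function of the
boundary metric $\ell^2d\theta^2+g_{S^m}$. A subscript $h$ marks quantities belonging to $g_h$, as functions of $r$. Thus
$b_h=e^r-\frac14e^{-r}$ and $a_h=\ell(e^r+\frac14e^{-r})$. We write $\gamma=d-\frac12$ for the decay rate of $E$ in \eqref{adm}.

\begin{lemma}\label{expand}
Suppose that $a/b\to\ell$ and that \eqref{adm} holds with $\calO(b^{-1})$ weakened to $\calO(b^{-\kappa})$, for some $\kappa>0$. Put
$\upsilon=U-U_h$ and $\omega=\log(W/W_h)$. Then, with constants depending only on those in the hypothesis,
\[
\upsilon,\ \upsilon'=\calO(e^{-\gamma r}),\qquad \omega,\ \omega',\ E_0=\calO(e^{-(d+\frac12)r}).
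\]
In particular $p,q=1+\calO(b^{-2})$.
\end{lemma}

\begin{proof}
Since $d(p^2+mq^2)=H^2+m(U')^2$, equations \eqref{ricci} give
\[
U''+HU'+Nb^{-2}=E_2-E_1,\qquad 2H'+\tfrac nd H^2+\tfrac md(U')^2-mNb^{-2}=nd-\calR .
\]
Suppose that $\upsilon,\omega,\upsilon',\omega'=\calO(e^{-\kappa r})$, as is true to begin with. Subtract the same equations for
$g_h$, using $U_h'=\calO(e^{-2r})$ and $B-B_h=(\omega-\upsilon)/d$. We get
\begin{align*}
\upsilon''+(d+o(1))\upsilon'&=\calO(e^{-(\kappa+2)r}+e^{-\gamma r}),\\
\omega''+(n+o(1))\omega'&=\calO(e^{-(\kappa+2)r}+e^{-2\kappa r}+e^{-nr}).
\end{align*}
Integrate outward to estimate $\upsilon',\omega'$, and then inward from infinity to estimate $\upsilon,\omega$. This
replaces $\kappa$ by $\min(2\kappa,\kappa+2,\gamma)$, so we reach $\kappa=\gamma$ in finitely many steps. The right side of the second
equation is then $\calO(e^{-nr})$, whence $\omega,\omega',\omega''=\calO(e^{-(d+\frac12)r})$. The bound for
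$E_0=d-H'-\frac1dH^2-\frac md(U')^2$ follows by the same subtraction.
\end{proof}

\begin{prop}\label{uniform}
The metrics $g(t)$ are admissible, and \eqref{adm} holds uniformly in $t$ on a fixed region $\{b\ge R\}$.
\end{prop}

\begin{proof}
We work on $\{b\ge R\}$, with $R$ large. There $U$, $p$, $q$ and the curvature are bounded, and so are all their derivatives by the
local estimates of Shi. Since $\Box U=Nb^{-2}$, comparison with $C\chi_\sigma$ gives $U-\log\ell=\calO(b^{-2\sigma})$. By
interpolation, $p-q=\calO(b^{-\sigma})$. Now \eqref{ev2} becomes
\[
\Box q=d\,q(1-q^2)+\calO(b^{-\sigma}).
\]
As $q\ge0$, this implies $\Box|q-1|\le Cb^{-\sigma}$, and comparison with $C\chi_{\sigma/2}$ gives $p,q=1+\calO(b^{-\sigma})$.
Interpolating again, $p'$ and $q'$ tend to zero uniformly as $b\to\infty$.

It follows that the quadratic form of the zeroth order part of \eqref{P} tends to $2d\,h_0^2+2(h_1+mh_2)^2\ge0$. Hence
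$\Box|E|\le o(1)|E|$ as $b\to\infty$. On the other hand,
\[
\Box b^{-k}=\big(k(d-k)+o(1)\big)b^{-k}.
\]
Taking $k=\gamma$ and enlarging $R$, we obtain $|E|\le Cb^{-\gamma}$. Taking $k=n$ gives
$(\Box+2d)b^{-n}=(d-1+o(1))b^{-n}$. Since $2\gamma\ge n$, \eqref{ev2} yields $|\calR|\le Cb^{-n}$. Lemma \ref{expand}
completes the proof.
\end{proof}

We note two consequences for flows on $M_1$ with initial data in a bounded family. First, for each $\delta>0$, the metrics $g(t)$
with $b_0(t)\ge\delta$ again form a bounded family. Indeed $b\ge b_0$, and $b_0^2$ is bounded and uniformly Lipschitz in $t$, so
Lemma \ref{curv}, Shi's estimates and noncollapsing apply. Second, the flow is continuous in the initial data: if $g_j^0\to g^0$,
then $g_j(t)\to g(t)$ locally uniformly on $[0,T)$. This follows from Lemma \ref{curv}, compactness \cite{Ham} and
uniqueness \cite{CZhu}.

\section{The collapse of the horizon}

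\noindent In this section the flow is on $M_1$. We measure distance from the horizon by the smooth function
$\calA=\int_0^sa\,ds$, which is the area of a disc in $\mathbb R^2$ divided by $2\pi$. Enclosed area plays a similar role in
Hamilton's isoperimetric estimate for surfaces \cite{Ham2}. Differentiating under the integral gives
\begin{equation}\label{area}
\begin{split}
\partial_t\calA&=2(\phi-1)+maq+m\int_0^saq^2\,ds-2d\,\calA,\\
\Box\calA&=-2+m\int_0^saq^2\,ds-2d\,\calA .
\end{split}
\end{equation}

\begin{lemma}\label{criterion}
For each $R$ there is a $\Lambda$ with the following property. If $b\le R$ and $\calA\ge\Lambda b^2$ at some point $(x_1,t_1)$,
then $T\le t_1+b(x_1,t_1)^2/N$.
\end{lemma}

\begin{proof}
Shift time so that $t_1=0$, put $b_1=b(x_1,0)$, and suppose that the flow is smooth on $[0,b_1^2/N]$. By Lemmas \ref{first}
and \ref{curv} and \eqref{area}, on this interval we have
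\[
b(x_1,t)^2\le C_Rb_1^2,\qquad \calA(x_1,t)\ge(c_R\Lambda-C_R)\,b_1^2 .
\]
For large $\Lambda$ the function $f=e^{2dt}(b^2-\frac N2\calA)$ is therefore nonpositive on the orbit of $x_1$. On the compact
region enclosed by that orbit, $f\le b_1^2$ initially, and $\Box f\le-N$ by \eqref{ev0} and \eqref{area}. So $f\le b_1^2-Nt$ there. This
is impossible at $t=b_1^2/N$, because $f>0$ on the horizon.
\end{proof}

\begin{lemma}\label{soliton}
Suppose that a complete metric \eqref{ansatz} on $M_1$ has bounded curvature, that $\psi\ge0$, and that $\Rc+\nabla^2f=\frac12g$ for some $f$.
Then $a=s$ and $b^2=2N$.
\end{lemma}

\begin{proof}
By averaging we may take $f$ radial. It grows quadratically \cite{CZhou}, while all other quantities below grow at most
exponentially, so no boundary terms arise at infinity. The difference of the circle and sphere components of the soliton equation is
\[
\big(We^{-f}(p-q)\big)'=-Nb^{-2}We^{-f}.
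\]
Integrating from infinity shows that $p>q$.

Now consider the smooth, scale invariant function $\zeta=b\psi/a\ge0$. From \eqref{ev0} and \eqref{ev1},
\[
\Box\zeta=2(p-2q)\zeta'-\big(4pq+(m-4)q^2\big)\zeta .
\]
Like \eqref{ev1}, this holds for the unnormalized flow too. On the self-similar flow generated by $g$ we have
$\partial_t\zeta=f'\zeta'$, and so
\[
\big(a^3b^{m-4}e^{-f}\zeta'\big)'=a^3b^{m-4}e^{-f}\big(4(p-q)q+mq^2\big)\zeta .
\]
The left side has integral zero over $(0,\infty)$, so $q\equiv0$. The sphere component of the soliton equation now gives $b^2=2N$. In
the same way, the equation for $\phi$ becomes $(e^{-f}a''/a)'=0$. Since $a''/a$ is bounded, it vanishes.
\end{proof}

\begin{prop}\label{collapse}
If $\inf_{t<T}b_0(t)=0$, then alternative (ii) of Theorem \ref{ThmA} holds.
\end{prop}

\begin{proof}
Choose $t_j\to T\le\infty$ with $b_0(t_j)\to0$. Let $u_j$ be the conjugate heat kernel based at a point of the horizon at time
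$t_j$. Let $\calW_j(v)$ be its entropy at time $t_j-v$, where $\tau=(e^{2dv}-1)/(2d)$. On a fixed interval $(0,v_0]$ these functions are
monotone, and by Proposition \ref{entropy} they take values in $[-C,0]$. By Helly's theorem we may assume that they converge
pointwise. The limit is monotone and bounded, so it has a limit as $v\to0$.

Let $\vep_i\to0$ be arbitrary. We can choose $j=j(i)$ so large that $b_0(t_j)^2/\vep_i\to0$ and the oscillation of $\calW_j$ on
$[\vep_i^2,\sqrt{\vep_i}]$ tends to zero. If $T<\infty$, we also arrange that $(T-t_j)/\vep_i\to0$. Consider
\[
g_i(t)=\vep_i^{-1}g(t_j+\vep_it),\qquad t\le0 .
\]
Along a subsequence, the squared horizon radii converge locally uniformly to a Lipschitz function $\Phi\ge0$ on $(-\infty,0]$. From now on
all quantities refer to $g_i$.

\emph{Step 1: $\Phi$ is not identically zero.} Suppose that it is, and let $-2\le t\le-1$. The flow survives until time $0$, so
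Lemma \ref{criterion} gives $\calA\le\Lambda b^2$ wherever $b\le1$. Where $2b_0\le b\le1$, the bound on $\psi$ gives $s\ge cb$,
and then $a\ge cb$ by Lemma \ref{curv}. Integrating over any shell $\{l\le b\le2l\}$ within this range, we obtain
\[
(\log2)^2\le\int aq^2\,ds\int\frac{ds}a\le\frac C{l^2}\int aq^2\,ds\int a\,ds\le C\int aq^2\,ds .
\]
The number of disjoint such shells in $\{b\le\frac14\}$ tends to infinity with $i$. Fix a point at which $b=\frac12$ when
$t=-2$. By Lemma \ref{curv} it stays in $\{\frac14\le b\le1\}$ for a definite time. During this time $\phi$ is bounded there, so
\eqref{area} shows that $\partial_t\calA\to\infty$ uniformly. This contradicts $0\le\calA\le\Lambda$.

\emph{Step 2: if $t<0$ and $\Phi(t)>0$, then $g_i(t)$ converges to the cylinder with $b^2=2N|t|$.} Near such a time the curvature
is uniformly bounded. A subsequence converges to an unnormalized Ricci flow of the form \eqref{ansatz} on $M_1$,
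with $\psi\ge0$. By Lemma \ref{curv}, $\calA\to\infty$ as $s\to\infty$, uniformly in $i$. Integrating $\Box\calA\ge-2-2d\,\calA$ against
the kernel gives the scale invariant bound $\int\calA\,u_j\,dV\le2\tau$, so no mass escapes to infinity. By interior
parabolic estimates and the strong maximum principle, the rescaled kernels subconverge smoothly to a positive function $e^{-f}$.
Our choice of $j$ and \eqref{perelman} imply that $\Rc+\nabla^2f=g/(2|t|)$ in the limit. Lemma \ref{soliton} proves the claim.

Thus $\Phi(t)/|t|$ is continuous, takes only the values $0$ and $2N$, and is not identically zero. It therefore equals $2N$,
and $g_i(-1)$ converges to the cylinder. On the cylinder $\calA/b^2$ is unbounded, so $T<\infty$ by Lemma \ref{criterion}.
Hence $(T-t_j)/\vep_i\to0$, and $\vep_i^{-1}g(T-\vep_i)$ subconverges to the cylinder. As $\vep_i$ was arbitrary, we obtain the two limits in (ii).
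The Type I bound follows from Lemma \ref{curv}.
\end{proof}

We can now describe the surgery. Fix a smooth, concave, nondecreasing function $w$ on $[0,\infty)$ which equals $\sin s$ near $0$ and
$1$ for $s\ge2$. The cap $ds^2+w^2g_{S^m}$ has uniformly positive scalar curvature. Fix also a smooth nondecreasing $\eta$ which
equals $0$ for $s\le2$ and $1$ for $s\ge3$. Rescale $g(t)$ so that $b_0=1$, discard the region $\{s<L\}$, and set
\begin{equation}\label{surgery}
\tilde a=a(L)+\eta(s-L)\big(a-a(L)\big),\qquad \tilde b=w(s-L)\big(1+\eta(s-L)(b-1)\big).
\end{equation}
This defines a smooth metric on $M_2$ with $\tilde b'\ge0$, unchanged for $s\ge L+3$. Take $L$ large and then $t$ close to $T$.
On $[L,L+2]$ the new metric is the product of a circle with the cap. On $[L+2,L+3]$, both $\tilde a/L$ and $\tilde b$ are $C^2$-close to
$1$. So the scalar curvature is positive on $[L,L+3]$. Moreover $\tilde a\le a$ and $\tilde b\le b$. After scaling back, we have an
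admissible metric from which a positive volume of order at most $b_0^n$ has been removed. This proves the second part of
Theorem \ref{ThmB}.

\section{Renormalized volume and convergence}

\noindent For an admissible metric we define
\[
\RenV(g)=\lim_{L\to\infty}\big(\Vol_g\{r\le L\}-\Vol_{g_h}\{r\le L\}\big).
\]
By Lemma \ref{expand}, $W-W_h=\calO(e^{-r/2})$, so the limit exists and is continuous on bounded families. When $n$ is even,
$\Vol_{g_h}\{r\le L\}$ is a multiple of $(e^L-\frac14e^{-L})^d$ and has no constant term, so this is the usual renormalized
volume.

The variation formula of \cite{BMW} persists in our class, for every $n$. At a fixed point of the manifold,
$\partial_tr=\int_s^\infty E_0\,ds=\calO(e^{-(d+\frac12)r})$. The motion of the boundary $\{r=L\}$ therefore contributes
$\calO(e^{-L/2})$ to the derivative of the enclosed volume, and
\begin{equation}\label{variation}
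\partial_t\,\RenV(g(t))=-\int\calR\,dV .
\end{equation}

\begin{prop}\label{converge}
If $T=\infty$ and $\{g(t)\}$ is a bounded, relatively compact family, then $g(t)$ converges to an admissible Einstein metric.
The same holds as $t\to-\infty$ for an ancient solution such that $\{g(t):t\le0\}$ is bounded and relatively compact. Such an
ancient solution is either stationary or has $\calR>0$.
\end{prop}

\begin{proof}
The bounds $\calR\ge-Ce^{-2dt}$ and $|\calR|\le C(1+b)^{-n}$ show that the negative part of $\calR$ is at most
$Ce^{-ct}(1+b)^{-d-1/2}$, which is integrable over space-time. Since $\RenV$ is bounded, \eqref{variation} gives
$\int_0^\infty\!\int|\calR|\,dV\,dt<\infty$. Hence every limit of $g(t_j+\cdot)$, $t_j\to\infty$, has $\calR\equiv0$, and so $E\equiv0$ by
\eqref{ev2}. The set of limits is connected and there are at most two Einstein metrics, so the flow converges.

For an ancient solution, $\calR(t)\ge-Ce^{-2d(t-t_0)}$ for all sufficiently negative $t_0$, so $\calR\ge0$ and the same argument applies.
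The last statement follows from the strong maximum principle for \eqref{ev2}, together with uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Propositions \ref{uniform} and \ref{collapse}, we need only consider the case $b_0\ge\delta>0$. Then the curvature is bounded, $T=\infty$,
and $\{g(t)\}$ is a bounded family. Lemma \ref{criterion} bounds $\calA$ on each region $\{b\le R\}$. Since
$a\ge c\min(s,\delta,1)$, it also bounds $s$ there. So the family is relatively compact, and Proposition \ref{converge} gives (i).
\end{proof}

Call an admissible Einstein metric \emph{stable} if $P\ge c>0$ on invariant $L^2$ tensors. Koiso's Bochner formula
\cite{Koi} gives $P\ge n-2$ on any complete hyperbolic manifold, so $g_h$ is stable.

\begin{lemma}\label{decay}
Let $g_*$ be stable. While a flow remains in a bounded family and sufficiently close to $g_*$, we have
$\partial_t\|E\|_{L^2}^2\le-c\|E\|_{L^2}^2$. If it remains so for all large $t$, then $g(t)$ converges exponentially, uniformly with all
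derivatives, to a metric isometric to $g_*$.
\end{lemma}

\begin{proof}
Since $\gamma>d/2$, the norm $\|E\|_{L^2}$ is bounded near $g_*$, and
\[
\partial_t\|E\|_{L^2}^2=-2\langle PE,E\rangle_{L^2}-\int\calR|E|^2\,dV .
\]
In a bounded family, closeness to $g_*$ implies uniform $C^2$ closeness. So $P$ remains uniformly positive and $\calR$ is uniformly
small, which gives the inequality. By bounded geometry and interpolation, each $\sup|\nabla^kE|$ then decays exponentially. Now
integrate \eqref{flow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
It remains to treat a flow on $M_2$. Here $p$ is bounded, by Lemma \ref{first}. The strong maximum principle gives $\psi>0$
for $t>0$, and we restart the flow at a small positive time. Fix $R$ so that $\psi\ge1$ on $\{b\ge R\}$. At a spatial critical point of
$\log\psi-kb^2$ with $s>0$ we have $\psi'=2kb\psi^2$, and \eqref{ev0}, \eqref{ev1} give
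\[
\Box(\log\psi-kb^2)\ge-p^2-NK+2Nk .
\]
This is positive for large $k$. Since $\psi=1$ at $s=0$, the minimum principle on $\{b\le R\}$ shows that $\psi\ge c>0$ for all $t<T$.

We claim that $\psi\to1$ as $b\to0$, uniformly in $t$. In view of $\psi^2\le1+Kb^2$, we need only exclude that the lower limit
$\vartheta\ge c$ is less than $1$. If it is, choose points realizing it, and rescale so that $b=1$ at them. Their times tend to $T$. By Lemma
\ref{curv} we obtain a smooth limit on a backward parabolic neighborhood. In it $p=0$, and $\psi$ attains its minimum $\vartheta$
at the base point. There $\Box\psi\le0$, whereas \eqref{ev1} gives $\Box\psi=N(1-\vartheta^2)\vartheta>0$. This proves the claim.

Suppose that the curvature is unbounded on $[0,T)$, and rescale at points where it is large and at least half of its supremum at
earlier times. By Lemma \ref{curv} and $\psi\ge c$, these points lie at bounded rescaled distance from $\{s=0\}$. The smooth limit is not
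flat, yet it has $p\equiv0$ and $\psi\equiv1$, which is absurd. Thus $T=\infty$ and $\{g(t)\}$ is bounded. It is relatively
compact because $\psi\ge c$. Proposition \ref{converge} and Lemma \ref{decay} finish the proof.
\end{proof}

\section{The flows out of the small black hole}

\noindent We first count negative modes. Parametrize the black holes by $\rho$, letting $\ell$ vary as in \eqref{temp}. The only
critical point of $\ell(\rho)$ is $\rho_c=\sqrt{N/d}$, which separates the small black holes from the large ones. We regard $P$ as
acting on invariant $L^2$ tensors.

\begin{prop}\label{spectrum}
The essential spectrum of $P$ is positive. If $\rho>\rho_c$, the black hole is stable. If $\rho<\rho_c$, then $P$ has no kernel
and at most one negative eigenvalue, counted with multiplicity.
\end{prop}

\begin{proof}
On multiples of $g$ we have $P=\nabla^*\nabla+2d$. As $s\to\infty$, $\mathring{\Rm}$ tends to the identity on trace-free tensors and
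$H\to d$. Apply the inequality $\int|\nabla f|^2\ge\int(\operatorname{div}V-|V|^2)f^2$ to $f=|h|$ and a vector field $V$ equal to
$\frac d2\partial_s$ for large $s$. Since $d^2/4-2\ge\frac14$, we obtain
\begin{equation}\label{hardy}
\langle Ph,h\rangle_{L^2}\ge\tfrac18\|h\|_{L^2}^2-C\int_{\{s\le s_1\}}|h|^2\,dV ,
\end{equation}
where $C$ and $s_1$ are uniform for $\rho\ge1$. Thus the spectrum below $\frac18$ is discrete. By the min-max principle, it varies
continuously with $\rho$.

Let $Ph=\lambda h$ with $\lambda\le0$. The trace and divergence of $h$ satisfy the same eigenvalue equation for the positive operators
$\nabla^*\nabla+2d$ and $\nabla^*\nabla+d$, so they vanish.

\emph{The kernel.} If $\lambda=0$, then $h$ solves the linearized Einstein equation. The vector field $\xi\,\partial_s$ with
$\xi=\frac12\int_0^sh_0\,ds$ is smooth and bounded. Subtracting $\mathcal L_{\xi\partial_s}g$ from $h$ leaves the variations
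\[
\dot A=\tfrac12h_1-p\xi,\qquad \dot B=\tfrac12h_2-q\xi
\]
at fixed $s$. These are smooth and even in $s$, with $\dot A(0)=0$, and the linearizations of $E_1=E_2=0$ read
\[
\dot A''+(H+p)\dot A'+mp\dot B'=0,\qquad \dot B''+(H+mq)\dot B'+q\dot A'+2Nb^{-2}\dot B=0 .
\]
This system has a regular singular point at $s=0$, where the exponents for $(\dot A',\dot B')$ are $-2$ and $-1$. A smooth solution
is therefore determined by its initial value, and $(\dot A,\dot B)=k\,\partial_\rho(A,B)$ for some $k\in\mathbb R$. Letting $s\to\infty$ in
$\dot A-\dot B=\frac12(h_1-h_2)-(p-q)\xi$ gives $k\,\partial_\rho\ell=0$. If $k=0$, then $h=\mathcal L_{\xi\partial_s}g$, so
$(\nabla^*\nabla+d)(\xi\partial_s)=0$, and $h=0$ by the maximum principle. So the kernel is trivial for $\rho\ne\rho_c$, and has
dimension at most one at $\rho_c$.

\emph{Large $\rho$.} Put $y=h_0$, $X=h_1-h_2$ and $D=p-q$, so that $h_1=(mX-y)/d$ and $h_2=-(X+y)/d$. The divergence
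condition is the first equation below. Using it to eliminate $y'$ and $y''$ from $(Ph)_0=\lambda h_0$ gives the second:
\begin{equation}\label{TT}
y'+\tfrac ndHy=\tfrac mdDX,\qquad
\tfrac md\big(DX'-D'X-\tfrac1dHDX\big)=\big(m-\lambda+\tfrac{nm}{d^2}D^2\big)y .
\end{equation}
Suppose that there are eigenvalues $\lambda\le0$ along a sequence $\rho\to\infty$. Replace $b$ by $b/\rho$, also in $W=ab^m$. The functions $a,b$ then
converge to those of the planar black hole, for which $(b')^2=b^2-b^{2-d}$ and $a=2b'/d$. In this limit $DW$ is a positive constant and
$W$ is comparable to $e^{ds}$ for large $s$. Normalize $\int|h|^2W\,ds=1$. By \eqref{hardy} and elliptic estimates, we obtain a bounded
nonzero solution of \eqref{TT} in $L^2(W\,ds)$ on the limit, with $\lambda\le0$. Since now $D'=-HD$, the system becomes
\[
(W^{n/d}y)'=\tfrac mdDW^{n/d}X,\qquad (W^{m/d}X)'=GW^{m/d}y,\qquad\text{where } G\ge d/D .
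\]
As $n+m=2d$, the function $W^2yX$ increases strictly from $0$. We may thus assume that $y,X>0$ for $s>0$. The first equation gives
$y\ge ce^{-ns}$ for large $s$. The second then gives $(W^{m/d}X)'\ge ce^{(d-2)s}$, so that $X\ge ce^{-s}$. This is not in
$L^2(W\,ds)$, a contradiction.

Hence $P$ is positive for large $\rho$. An eigenvalue can reach zero only at $\rho_c$, and at most one does so. The proposition
follows by continuity.
\end{proof}

For the rest of this section fix $\beta<\beta_c$. By Theorem \ref{ThmA}, the admissible metrics on $M_1$ fall into three classes
$\mathcal L$, $\mathcal S$, $\mathcal C$, according as the flow converges to $\gl$, converges to $\gs$, or collapses. We fix a
distance function which induces our notion of convergence.

\begin{lemma}\label{exit}
Let $g_*$ be $\gl$ or $\gs$, and let $g_j^0\to g^0$ in a bounded family. Suppose that the flow of $g^0$ converges to $g_*$ and the
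flows of the $g^0_j$ do not. For each small $\delta>0$ there are times $t_j$ such that $g_j(t_j+\cdot)$ subconverges to a nonstationary
ancient solution. For $t\le0$ this lies within distance $\delta$ of $g_*$, in a bounded family independent of $\delta$. It has $\calR>0$ and
converges to $g_*$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
For small $\delta$, the closed $\delta$-ball about $g_*$ contains no other Einstein metric. By the remarks ending \S2, the metrics
$g_j(t)$ which lie in it belong to a fixed bounded, relatively compact family. By continuity of the flow there are times $t_j^0$ with
$g_j(t_j^0)\to g_*$. By Theorem \ref{ThmA} there is a first later time $t_j$ at which the distance to $g_*$ equals $\delta$. Since $g_*$ is
stationary, $t_j-t_j^0\to\infty$. Any limit is therefore ancient, and is at distance $\delta$ from $g_*$ at $t=0$, so it is not Einstein.
Now apply Proposition \ref{converge}.
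\end{proof}

\begin{prop}\label{open}
The classes $\mathcal L$ and $\mathcal C$ are relatively open in every bounded family. There is a bounded continuous path from
$\gl$ to a metric in $\mathcal C$, and every such path meets $\mathcal S$.
\end{prop}

\begin{proof}
If $\mathcal L$ were not open, Lemma \ref{exit} would give a nonstationary ancient solution staying as close to $\gl$ as we please for
$t\le0$. By Proposition \ref{spectrum} and Lemma \ref{decay}, $\|E\|_{L^2}$ would then be unbounded as $t\to-\infty$, which it is not.

If $g^0\in\mathcal C$, convergence to the cylinder provides a point $(x_1,t_1)$ at which $b<1$ and $\calA>\Lambda b^2$. Here $\Lambda$ is the
constant of Lemma \ref{criterion} for $R=1$ and the given family. These inequalities persist for nearby initial data, so $\mathcal C$ is open.

To construct a path, let $a,b$ be the functions of $\gl$, and replace them by $a\circ\eta_L$ and $b\circ\eta_L$, for $L\ge0$. We take the $\eta_L$ to be
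nondecreasing, continuous in $L$, with uniformly bounded derivatives and $\eta_0(s)=s$. We require that $\eta_L(s)=s$ where $\eta_L\le1$, that
$\eta_L'=1$ where $\eta_L\ge2$, and that for $L\ge1$ the function $\eta_L$ be constant on an interval of length $L$. These metrics form a
bounded family. At the outer end of the inserted neck, $b$ is bounded while $\calA\to\infty$ with $L$. By Lemma \ref{criterion}, the metric
lies in $\mathcal C$ for large $L$. The last assertion holds because an interval is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
\emph{Existence.} On the path just constructed, choose a boundary point $g^0$ of the part lying in $\mathcal L$, and metrics
$g_j^0\in\mathcal L$ converging to it. By openness, $g^0\in\mathcal S$. Lemma \ref{exit} gives a solution $g^+$ which issues from $\gs$ and has
$\calR>0$. The metric $g^+(0)$ is a limit of a bounded sequence in $\mathcal L$, so it is not in $\mathcal C$. It is not in $\mathcal S$ either,
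since $\RenV$ is continuous and decreases strictly from $\RenV(\gs)$. So $g^+$ converges to $\gl$, and does so exponentially by Lemma
\ref{decay}. Exchanging the roles of $\mathcal L$ and $\mathcal C$ produces $g^-$.

\emph{Uniqueness.} By Lemma \ref{decay}, the existence of $g^\pm$ shows that $g_*=\gs$ is not stable. By Proposition \ref{spectrum}, its operator $P$
has exactly one negative eigenvalue, with unit eigentensor $e$, and $P\ge c>0$ on $e^\perp$. We now use the method of Merle and Zaag
\cite{MZ}; compare \cite{CM}.

Let $g(t)$ issue from $g_*$. Identify $(M_1,g(t))$ with $(M_1,g_*)$ by matching the functions $s$ near the horizon and the functions $r$
near infinity, interpolating with a fixed cutoff. Lemma \ref{expand} gives $|g(t)-g_*|\le Cb^{-\gamma}$. By interpolation,
$g(t)-g_*\to0$ in each weighted space $b^{1-d}C^k$ as $t\to-\infty$. The velocity of the identification is built from $\int_0^sE_0\,ds$
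and $\int_s^\infty E_0\,ds$, so it tends to zero in the same spaces.

We seek a harmonic map heat flow from $g(t)$ to $g_*$ in the form $\exp\xi$, with $\xi$ an invariant vector field. The equation is
\[
(\partial_t+\nabla^*\nabla+d)\,\xi=\mathcal N(\xi),
\]
and we pose it in parabolic H\"older spaces with weight $b^{1-d}$ on $M_1\times(-\infty,t_0]$. The operator on the left is invertible,
with norm of the inverse independent of $t_0$. This follows from Schauder estimates and the maximum principle, using as a barrier the bounded
solution of $(d-\Delta)\varpi=b^{1-d}$; we have $0<\varpi\le Cb^{1-d}$ since $b^{1-d}$ is a strict supersolution near infinity.
Both $\mathcal N(0)$ and the Lipschitz constant of $\mathcal N$ on a small ball are small when $t_0$ is very negative. The contraction
principle thus gives a solution, which tends to zero as $t\to-\infty$. Pushing $g(t)$ forward, we obtain a Ricci-DeTurck flow $g_*+h(t)$ with
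$h(t)\to0$ in each $b^{1-d}C^k$. Since $d-1>d/2$, it tends to zero in each Sobolev space $H^k$ as well.

Let $v$ be the difference of two such tensors $h$, one of which may be zero. Then $\partial_tv=-Pv+Q$. After one integration by parts,
\[
|\langle Q,z\rangle_{L^2}|\le\vep\|v\|_{H^1}\|z\|_{H^1}\qquad\text{for all }z\in H^1,
\]
where $\vep$ is as small as we like as long as both tensors are small in $C^2$. Write $v=v_+e+v_-$ with $v_-\perp e$. On an initial
interval $(-\infty,t_1]$ on which they are small, we get
\[
\partial_t\big(\|v_-\|_{L^2}^2-v_+^2\big)\le-c\big(\|v_-\|_{L^2}^2+v_+^2\big).
\]
The quantity differentiated here tends to zero as $t\to-\infty$. Integrating, we find
\[
c\int_{-\infty}^{t_1}\|v\|_{L^2}^2\,dt\le v_+(t_1)^2 .
\]
So if $v_+(t_1)=0$, then $v$ vanishes up to time $t_1$.

Taking one tensor to be zero shows that, for a nonstationary solution, $\langle h(t),e\rangle_{L^2}$ has a fixed sign for very negative $t$. It tends
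to zero as $t\to-\infty$. Two solutions with the same sign can therefore be translated in time so that these coefficients agree at some time
$t_1$, with both solutions small until then. They coincide up to $t_1$, and afterwards by forward uniqueness. Hence there are at most two solutions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorD}]
The inequality $\calR>0$ holds along $g^\pm$. It is preserved by the surgery \eqref{surgery} and by the subsequent flow. The first two
statements therefore follow from \eqref{variation}, the continuity of $\RenV$, and Theorems \ref{ThmB} and \ref{ThmC}.

By Proposition \ref{open}, each path $\Gamma$ contains a metric $g\in\mathcal S$. Along its flow $\calR\ge0$, so $\RenV(g)\ge\RenV(\gs)$.
The minimum is attained by the path which runs backward along $g^+$ from $\gl$ to $\gs$, and then forward along $g^-$.
\end{proof}

\section{Discussion}

\noindent For a metric \eqref{kottler} one has $b^d-b_h^d\to\mu/2$ as $r\to\infty$. The black hole of radius $\rho$ therefore has
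\[
\RenV=\frac{\beta\,|S^{n-2}|}{2(n-1)}\,\rho^{n-3}(1-\rho^2),
\]
which for $n=4$ is the value obtained in \cite{BMW}. Corollary \ref{CorD} joins the three critical values by a curve of smooth
off-shell metrics. Unlike the usual off-shell family, these have no cone singularity at the horizon, and apart from the surgery no
choices enter. The curve has a single maximum, at $\gs$. Its lower end is $\gl$ when $\beta<2\pi/(n-2)$, and $g_h$ when
$2\pi/(n-2)<\beta<\beta_c$. The qualitative behavior of the flow does not change at this Hawking-Page temperature, since both phases remain attractors. It changes
at $\beta_c$, beyond which every admissible metric reaches thermal hyperbolic space after at most one surgery.

All of our results concern the symmetry class \eqref{ansatz} with $b'\ge0$, and we have not treated the finite cavity of \cite{HW}. It
would be interesting to know whether $g^\pm$ remain the only flows out of $\gs$ when no symmetry is imposed. We have also left open
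whether the flows with surgery converge, as the surgery time tends to $T$, to a unique flow through the singularity. That would make the
entire diagram canonical.

\end{document}
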